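\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cyl}{\mathsf{Cyl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Quot}{\mathsf{Q}}
\newcommand{\free}{\CC\langle X\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\JK}{JK}
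\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Adjoint Matter, Truncation and Dualities for Elliptic Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fontanarossa, Nieri and Pittelli proved a $U(N_c)\leftrightarrow U(N_f-N_c)$ identity
for the elliptic kernels of 4d $\mathcal N=1$ gauge theories on $\cyl\times T^2$, with
no adjoint matter and with simple poles. We extend it to any number of adjoint
multiplets and to Jeffrey--Kirwan poles of any order. When the matter content presents
a finite-dimensional module $M$ and the masses are non-resonant, the dual group is
$U(\dim M-N_c)$. For adjoint SQCD with paired polarizations, whose kernel is a $(2,2)$
elliptic genus, we prove a $U(N_c)\leftrightarrow U(\alpha N_f-N_c)$ duality for every
quasi-homogeneous superpotential whose Jacobi algebra has finite dimension $\alpha$.
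We then decide all ADE cases for these kernels. Brodie's $D_{k+2}$ duality holds for
odd $k$ at every rank. Its even-$k$ version and the Kutasov--Lin $E_7$ duality fail
at every rank once $N_f\geq2$, and the $E_6$ and $E_8$ kernels do not truncate.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}

Localization of a 4d $\mathcal N=1$ gauge theory on $\cyl\times T^2$, with
$\cyl=I\times S^1$, gives a Jeffrey--Kirwan (JK) residue of a ratio of theta functions
\cite{FNP}. A chiral multiplet with Robin-like conditions at both ends (RR)
contributes to the denominator, and one with Dirichlet conditions (DD) to the
numerator. The central identity for these elliptic kernels,
\cite[Theorem~5.4]{FNP}, relates $U(N_c)$ to $U(N_f-N_c)$. Its proof labels simple
poles by subsets of flavors and passes to complements. The anomaly equations also allow
adjoint multiplets, and \cite{FNP} leaves the dualities of such theories open. The
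difficulty is that adjoints produce degenerate poles, whose residues need not be
products and are not labelled by subsets.

Three bodies of earlier work bear on this problem. The first concerns two-dimensional
elliptic genera, which are given by the same residues up to contact terms \cite{BEHT}.
In that language the identity of \cite{FNP} is one step of the $(0,2)$ triality of
Gadde, Gukov and Putrov \cite{GGP}. For one adjoint and $(2,2)$ supersymmetry, Cho,
Kim and Park \cite{CKP} proved the identity of Kutasov--Schwimmer type \cite{KS}
proposed in \cite{GLF}.

The second concerns SQCD with two adjoints and an ADE superpotential \cite{IW}. Duals
of rank $\alpha N_f-N_c$ were proposed by Brodie for $D_{k+2}$, with $\alpha=3k$
\cite{Brodie}, and by Kutasov and Lin for $E_7$, with $\alpha=30$ \cite{KL1}. They
satisfy the large-rank index constraint \cite{KL2,Bajc}, which is now used to search
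for quiver dualities \cite{FFX,Fang}. For even $k$ and for $E_7$, however, they require
a conjectural quantum truncation of the chiral ring, and Intriligator and Nardoni
found flat directions that speak against it \cite{IN}. At finite rank, Hwang, Kim and
Park matched Higgs vacua and vortex partition functions in three dimensions for odd $k$
\cite{HKP}. They left even $k$ and $E_7$ undecided because higher-order poles survive
there.

The third supplies our tools. JK residues are known to compute virtual invariants of
critical loci \cite{Ontani}, framed modules over a Jacobi algebra form such a locus
\cite{Szendroi}, and a virtual class depends only on the underlying scheme and the
K-theory class of its virtual tangent bundle \cite{Fulton,Siebert}. We use this last
fact to compare degenerate residues without evaluating them.

\paragraph{Main results.}

The first result is Theorem~\ref{thm:module}. Regard the RR adjoints as generators of
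an algebra, the RR fundamentals as generators of a module $M$, and the DD multiplets
as relations. If $M$ is finite-dimensional and an explicit non-resonance condition
holds, then
\begin{equation}
\cZ_{\rm el}^{U(N_c)}=\pm\,Z_{\rm sing}\;\cZ_{\rm mag}^{U(\dim M-N_c)} ,
\end{equation}
where the sign, the singlets and the magnetic matter are determined by $M$ and its
dual $M^*$. The theorem of \cite{FNP} is the case of no adjoints and distinct masses.
There are anomaly-free examples for any numbers of RR and DD adjoints. They include a
$U(N_c)\leftrightarrow U(kN_f-N_c)$ extension of the determinant-pair duality.

The second result, Theorem~\ref{thm:jacobi}, concerns adjoint SQCD in which each RR
matter multiplet has a DD partner. Let the superpotential have weight $y$, and let its
Jacobi algebra have finite dimension $\alpha$, weights $p\in P$ and top weight $s$.
With $\zeta$ the contribution of one RR/DD pair, the kernel satisfies
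\begin{equation}\label{eq:main}
\cK_{N_c}(m,\wt m)=\prod_{i,j=1}^{N_f}\prod_{p\in P}\zeta(\wt m_j-m_i-p)\;
\cK_{\alpha N_f-N_c}(-m-s,\,-\wt m-y),
\end{equation}
and it vanishes for $N_c>\alpha N_f$. Type $A_k$ is the identity of \cite{CKP}. Type
$D_{k+2}$ with $k$ odd gives Brodie's duality for all $N_c$ and $N_f$.

The third result, Theorem~\ref{thm:ADE}, shows that finite dimension is also necessary
in the ADE series. For even $k$ and for $E_7$ we find a pole on one side of
\eqref{eq:main} that is absent from the other. Thus the conjectured quantum truncation
does not take place in these kernels, and the large-rank constraint is not sufficient
for their duality. To our knowledge the three results are new beyond the special cases
just credited.

\paragraph{Outlook.}

We take the one-loop blocks and the JK prescription of \cite{FNP} as the definition of
the kernel, and we do not construct boundary interactions. The theorems concern these
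kernels and the corresponding elliptic genera. They do not decide the identities for
the $S^3\times S^1$ index; see \cite{HRW} for recent work on such identities. It would
be interesting to know whether the modules of Lemma~\ref{lem:extremal} produce
unmatched poles there too. Other open directions are the quivers of \cite{FFX,Fang}
and a converse to Theorem~\ref{thm:jacobi} outside the ADE series.

\paragraph{Outline.}

Section~\ref{sec:kernels} defines the kernels and finds an explicit cycle for each JK
residue. Section~\ref{sec:quot} turns the residues into integrals over Quot schemes.
Section~\ref{sec:dualities} proves the two dualities. Section~\ref{sec:applications}
contains explicit families and the ADE classification. Appendix~\ref{app:anomaly}
treats anomaly cancellation.

\section{Kernels and Contours}\label{sec:kernels}

\subsection{Blocks and characters}

The blocks of \cite{FNP} are
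$z_{\rm RR}(u)=e^{\ii\pi P_3(u)/3}/\Theta(u;\omega)$ and
$z_{\rm DD}(u)=1/z_{\rm RR}(-u)$, where
\[
\Theta(u;\omega)=\prod_{j\geq0}(1-e^{2\pi\ii(j\omega+u)})(1-e^{2\pi\ii((j+1)\omega-u)}),
\quad
P_3(u)=-\frac{\tau+1}{2\omega\tau}(6u^2-6\omega u+\omega^2+\tau).
\]
They can be written as
\begin{equation}\label{eq:blocks}
z_{\rm RR}(u)=\frac{e^{\ii\pi u/\tau}}{\vartheta(u)},\qquad
z_{\rm DD}(u)=e^{\ii\pi u/\tau}\,\vartheta(-u),\qquad
\vartheta(u)\propto e^{\frac{\ii\pi(\tau+1)}{\omega\tau}u^2-\ii\pi u}\,\Theta(u;\omega).
\end{equation}
The function $\vartheta$ is entire and odd, and its zeros are simple and form the
lattice $\ZZ+\omega\ZZ$.

A character is a finite formal sum $E=\sum_w n_we^w$ with $n_w\in\ZZ$. It is effective
if all $n_w\geq0$. We set
\begin{equation}
E^*=\sum_w n_we^{-w},\qquad \rk E=\sum_w n_w,\qquad
\vartheta[E]=\prod_w\vartheta(w)^{n_w}.
\end{equation}
A graded vector space and its character are denoted by the same letter.

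Write $N=N_c$ and $u_{ab}=u_a-u_b$. We consider $U(N)$ theories with the following
matter.
\begin{center}
\begin{tabular}{lll}
multiplets & block argument & character\\ \hline
$g$ RR adjoints $X_e$ & $u_{ab}-t_e$ & \\
$g'$ DD adjoints & $r_\ell-u_{ab}$ & $\chi=1-\sum_ee^{t_e}+\sum_\ell e^{r_\ell}$\\
RR fundamentals $Q_i$ & $u_a-m_i$ & $F=\sum_ie^{m_i}$\\
DD flavors & $n_j-u_a$ & $D=\sum_je^{n_j}$\\
RR anti-fundamentals & $b_j-u_a$ & $B=\sum_je^{b_j}$
\end{tabular}
\end{center}
Since $\vartheta$ is odd, a DD flavor of the opposite gauge charge gives a theta factor
of the same form up to a sign. We also allow determinant multiplets, of either charge
if DD and of negative charge if RR. Their blocks, together with the exponentials
$e^{\ii\pi u/\tau}$ from \eqref{eq:blocks}, form a function $\Phi(\sum_au_a)$. With
$V=\sum_ae^{u_a}$, put
\begin{equation}\label{eq:T}
T(V)=(F-D)^*V+BV^*-\chi^*VV^* .
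\end{equation}
The kernel in the chamber $\eta=(1,\dots,1)$ is
\begin{equation}\label{eq:Z}
\cZ^{U(N)}=\frac{\vartheta'(0)^N}{N!}\,\JK_\eta\;
\Phi\Big(\sum_au_a\Big)\,\vartheta[-T(V)-N]\prod_{a=1}^N\frac{\dd u_a}{2\pi\ii}.
\end{equation}
The term $-N$ removes the zero weights of the vector multiplet. The factor
$\vartheta'(0)^N$ absorbs the pole normalization that is displayed separately in
\cite{FNP}.

All masses lie in a finitely generated subgroup $\Lambda\subset\CC$ with
$\Lambda\cap(\ZZ+\omega\ZZ)=0$. We assume that there is an additive \emph{height}
$h:\Lambda\to\mathbb R$ with $h(t_e)>0$ for all $e$. The masses may therefore coincide
or obey other integer linear relations. As usual, RR multiplets of negative charge are
given independent generic masses while the residues are taken, and the result is then
continued in those masses. We assume that $\Phi$ is regular at the contributing poles.

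\subsection{Selected poles}

Consider a pole at which the charge covectors lie in an open half-space. The JK
residue there is a linear functional on fractions whose denominators are products of
those covectors \cite{BV,BEHT}. It vanishes on homogeneous fractions of degree other
than $-N$, and on fractions whose denominators do not span. On $1/(q_1\cdots q_N)$,
with $q_1,\dots,q_N$ a basis, it equals $1/|\det q|$ if $\eta$ is in the cone of the
basis and zero otherwise. These properties determine it \cite{BV}. A holomorphic
numerator is treated by Taylor expansion.

\begin{lemma}[Selected poles and their cycles]\label{lem:cycle}
Only points $u=(w_1,\dots,w_N)$ with every $w_a\in\bigcup_i(m_i+\sum_e\ZZ_{\geq0}t_e)$
contribute to \eqref{eq:Z}. At such a point the JK residue is the integral over the
torus $|u_a-w_a|=\varepsilon(h(w_a))$, where $\varepsilon$ is small, positive and
strictly increasing.
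\end{lemma}

\begin{proof}
Draw the charge $u_a-u_b$ as an edge $b\to a$, and the charge $u_a$ as an edge from a
root to $a$. These are the only charges with a positive component, and each has exactly
one. If $\eta$ lies in the cone of a basis, every vertex $a$ therefore has exactly one
incoming edge in that basis. Independence excludes cycles, so the basis is a spanning
tree directed away from the root. Conversely, such a tree has determinant $\pm1$, and
$\eta$ is the sum of its edges, each weighted by the number of vertices beyond it.
Following the tree from the root gives the first claim.

Put $x_a=u_a-w_a$. Height increases along each edge $b\to a$ whose hyperplane passes
through the pole. Hence the charges lie in an open half-space, and the torus avoids the
hyperplanes. Rotating all $x_a$ together shows that the torus integral vanishes in
degrees other than $-N$. If the denominators of a fraction do not span, they are
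constant along some direction. The fraction is then a derivative along that direction
of a fraction with the same poles, and integrates to zero. A directed tree gives $1$,
by integrating from the leaves to the root. Any other basis has a vertex $a$ with no
incoming edge. Its fraction is holomorphic inside the $x_a$-circle and gives zero.
\end{proof}

Up to permutations, such a pole is a \emph{configuration} $d=(d_w)$, where $d_w$ counts
the coordinates equal to $w$. We write $\cZ^{U(N)}=\sum_d\cZ_d$. The sum is finite.

\section{Residues and Quot Schemes}\label{sec:quot}

\subsection{Towers of Grassmannians}

Grade the free algebra $\free=\CC\langle X_1,\dots,X_g\rangle$ by giving $X_e$ weight
$t_e$. Let $\cG_d$ parametrize the graded quotient modules $\free\otimes F\to V$ with
$\dim V_w=d_w$. Once the spaces of lower height are chosen, $V_w$ is an arbitrary
quotient of
\begin{equation}
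H_w=F_w\oplus\bigoplus_eV_{w-t_e}.
\end{equation}
Thus $\cG_d$ is a tower of Grassmann bundles, as in \cite{Reineke}. It is smooth and
projective, possibly empty. We now also write $V$ for its tautological graded bundle.
The tangent class $\sum_w(H_w-V_w)^*V_w$ is the weight-zero part $\cT_0$ of
\begin{equation}
\cT=F^*V+\Big(\sum_ee^{-t_e}-1\Big)VV^* .
\end{equation}
A symmetric function of $u$ that is holomorphic at the pole defines a cohomology class
on $\cG_d$: replace the $u_a$ by $w+x$, with $x$ running over the Chern roots of $V_w$.
For a graded bundle $E$ define
\begin{equation}
\langle E\rangle=\prod_{x\in E_0}\frac{x}{\vartheta(x)}
\prod_{w\neq0}\prod_{x\in E_w}\frac1{\vartheta(w+x)},
\end{equation}
with products over Chern roots. This class is invertible, so it extends
multiplicatively to graded K-theory. For a graded bundle $O$ we have
\begin{equation}\label{eq:euler}
\vartheta[O]=c_{\rm top}(O_0)\,\langle-O\rangle .
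\end{equation}

\begin{lemma}[Residues as push-forwards]\label{lem:tower}
Let $G(u)$ be symmetric and holomorphic at the configuration $d$. The contribution of
$d$ to the JK residue of $\vartheta'(0)^N\vartheta[-\cT-N]\,G/N!$ is
$\int_{\cG_d}\langle\cT\rangle\,G$.
\end{lemma}

\begin{proof}
There are $N!/\prod_wd_w!$ orderings of the pole. By Lemma~\ref{lem:cycle}, the
contribution is the torus integral of
\[
\langle\cT\rangle\,G\;\prod_w\frac1{d_w!}\,
\frac{\prod_{a\neq b,\;w_a=w_b=w}(x_a-x_b)}{\prod_{w_a=w}\prod_{\xi\in H_w}(x_a-\xi)}.
\]
Here $\xi$ is $0$ for each basis vector of $F_w$, and $x_b$ for each pair $(e,b)$ with
$w_b=w-t_e$. The factor $\vartheta'(0)^N$ supplies the diagonal terms of
$\langle-VV^*\rangle$.

Integrate first the variables of a weight $w$ of maximal height. Their circles enclose
all the $\xi$, so a symmetric holomorphic function $f$ of these variables is sent to
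\[
\sum_{|J|=d_w}\frac{f(\xi_J)}{\prod_{i\in J,\,j\notin J}(\xi_i-\xi_j)}.
\]
This is the Gysin formula for the Grassmann bundle of rank-$d_w$ quotients of $H_w$.
The result is holomorphic and symmetric in the $\xi$, so the step can be repeated down
the tower.
\end{proof}

A closed subscheme $Z$ of a smooth variety $\cG$ has a canonical class
$c_*(Z)=c(T_\cG)\cap s(Z,\cG)$, which does not depend on the embedding
\cite[Example~4.2.6]{Fulton}. For a graded K-theory class $T$ on $Z$, put
\begin{equation}\label{eq:vir}
[Z]_T=\big\{c(T_0)^{-1}\cap c_*(Z)\big\}_{\rk T_0},
\end{equation}
where the braces select the part of dimension $\rk T_0$. We need the following case of
Siebert's formula \cite{Siebert}.

\begin{lemma}[Localized Euler class]\label{lem:siebert}
Let $Z$ be the zero scheme of a section of a bundle $O_0$ on a smooth projective
variety $\cG$, and let $T_0=T_\cG-O_0$. Then $[Z]_T$ pushes forward to
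$c_{\rm top}(O_0)\cap[\cG]$. If $\rk T_0=0$ and $Z$ is finite and non-empty, then
$[Z]_T$ has positive degree.
\end{lemma}

\begin{proof}
The class \eqref{eq:vir} equals $\{c(O_0)\cap s(Z,\cG)\}_{\rk T_0}$. This is the
localized top Chern class of the section \cite[Proposition~6.1]{Fulton}, and both
claims are contained in \cite[Proposition~14.1]{Fulton}.
\end{proof}

\subsection{Dirichlet multiplets as relations}\label{sec:relations}

To each DD adjoint assign an element $\rho_\ell\in\free$ of weight $r_\ell$ with no
constant term. To each DD flavor assign an element $\kappa_j\in\free\otimes F$ of
weight $n_j$. The zero element is always allowed. Define
\begin{equation}
A=\free/(\rho_\ell),\qquad M=(A\otimes F)\Big/\sum_jA\kappa_j .
\end{equation}
We say that the theory \emph{presents} $M$. The kernel depends only on the masses, so
any assignment may be used to compute it.

Let $\Quot_d(M)$ be the scheme of graded quotient modules of $M$ with dimensions
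$d_w$. It is the closed subscheme of a product of Grassmannians on which the kernels
$K_w\subset M_w$ satisfy $X_eK_w\subset K_{w+t_e}$.

\begin{proposition}[Residues as Quot integrals]\label{prop:quot}
If no $b_j$ is a weight of $M$, then
\begin{equation}\label{eq:quot}
\cZ_d=\int\Phi\,\langle T(V)\rangle\cap[\Quot_d(M)]_{T(V)} .
\end{equation}
In particular $\cZ_d=0$ when $\Quot_d(M)$ is empty.
\end{proposition}

\begin{proof}
We have $T=\cT+BV^*-O$, where $O=D^*V\oplus\bigoplus_\ell e^{-r_\ell}VV^*$. Evaluating
$\kappa_j$ and $\rho_\ell$ on the universal module gives a section of $O_0$ over
$\cG_d$. On any family of modules, this section vanishes exactly when the quotient map
factors through $M$. Its zero scheme is therefore $\Quot_d(M)$.

For generic $b_j$, apply Lemma~\ref{lem:tower}, equation \eqref{eq:euler} and
Lemma~\ref{lem:siebert}. If $\Quot_d(M)$ is empty, the result vanishes identically.
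Otherwise every weight of $V$ is a weight of $M$, and $\langle BV^*\rangle$ stays
holomorphic at the stated values of $b_j$.
\end{proof}

\subsection{Paired polarizations}\label{sec:paired}

Adjoint SQCD with paired polarizations has RR adjoints $X_e$, together with $N_f$ RR
fundamentals of masses $m_i$ and $N_f$ RR anti-fundamentals of generic masses $\wt m_i$.
Each of their blocks, of argument $x$, comes with a DD block of argument $x+y$. The
vector multiplet comes with an RR adjoint $\Sigma$ of argument $u_{ab}+y$. Put
$\zeta(x)=\vartheta(-x-y)/\vartheta(x)$. The exponentials in \eqref{eq:blocks} multiply
to a $u$-independent factor. Dropping it and a sign $(-1)^N$, the kernel is
\begin{multline}\label{eq:K}
\cK_N(m,\wt m)=\frac{\vartheta'(0)^N}{N!}\,\JK_\eta\;
\frac{\prod_{a\neq b}\vartheta(u_{ab})}{\prod_{a,b}\vartheta(u_{ab}-y)}
\prod_{e,a,b}\zeta(u_{ab}-t_e)\\
\times\prod_{a,i}\zeta(u_a-m_i)\,\zeta(\wt m_i-u_a)\prod_a\frac{\dd u_a}{2\pi\ii}.
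\end{multline}
The integrand is elliptic. Up to contact terms, $\cK_N$ is the elliptic genus of the
$(2,2)$ theory with this matter \cite{BEHT}. The residues are taken at independent
generic $y$, with $\Sigma$ an RR adjoint of mass $-y$, and $y$ is specialized
afterwards. With $\wt F=\sum_ie^{\wt m_i}$, the character of the integrand is
\begin{gather}
T_W(V)=(F-e^y\wt F)^*V+(\wt F-e^{-y}F)V^*-\chi_W^*VV^*,\label{eq:TW}\\
\chi_W=1-\sum_ee^{t_e}+\sum_ee^{y-t_e}-e^y=-e^y\chi_W^* .\label{eq:chiW}
\end{gather}

A \emph{superpotential of weight $y$} is a linear combination $W$ of cyclic words in
the $X_e$, each of weight $y$ and length at least two. Its cyclic derivatives satisfy
\begin{equation}\label{eq:cyclic}
\sum_eX_e\,\partial_eW=\sum_e\partial_eW\,X_e ,
\end{equation}
and its Jacobi algebra is $A=\free/(\partial_eW)$.

\begin{proposition}[Paired residues]\label{prop:paired}
The kernel \eqref{eq:K} is entire in $y$. If $W$ is a superpotential of weight $y$ and
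$M=A\otimes F$, then
\begin{equation}\label{eq:Kquot}
\cK_N=\sum_d\int\langle T_W(V)\rangle\cap[\Quot_d(M)]_{T_W(V)} .
\end{equation}
\end{proposition}

\begin{proof}
For independent $y$, extend the height by $h(y)<0$. Up to a sign, \eqref{eq:K} is then
of the form \eqref{eq:Z}. It has DD adjoints of masses $t_e-y$, and DD flavors of
masses $m_i-y$ and $\wt m_i+y$. Assign to them the relations $[\Sigma,X_e]$,
$\Sigma Q_i$ and $0$. The module presented is $\free\otimes F$ with $\Sigma=0$. By
Proposition~\ref{prop:quot}, only configurations whose weights do not involve $y$
contribute. No hyperplane of $\Sigma$ passes through them, so Lemma~\ref{lem:tower}
gives
\begin{equation}\label{eq:Ktower}
\cK_N=\sum_d\int_{\cG_d}\langle\cT\rangle\;\vartheta[e^{-y}\cT^*]
\prod_{a,i}\zeta(\wt m_i-u_a).
\end{equation}
The graded map
\[
VV^*\longrightarrow F^*V\oplus\bigoplus_ee^{-t_e}VV^*,\qquad
\xi\longmapsto(\xi Q,[\xi,X_e]),
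\]
is injective on every fiber, because the $Q_i$ generate $V$. Hence $\cT$ is the class
of a graded vector bundle, namely the cokernel. It follows that
$\vartheta[e^{-y}\cT^*]$ has no denominator and is entire in $y$.

Now set $y$ equal to the weight of $W$, and let $O=e^{-y}\cT^*$. By \eqref{eq:cyclic},
the tuple $(0,\partial_eW)$ annihilates the image of the map above under the trace
pairing. It is therefore a section of $O_0$, and its zero scheme is $\Quot_d(M)$.
Equation \eqref{eq:euler} and Lemma~\ref{lem:siebert} turn \eqref{eq:Ktower} into
\eqref{eq:Kquot}.
\end{proof}

\section{Dualities}\label{sec:dualities}

The following lemma takes the place of the complement of a subset of flavors. For
characters $U$ and $C$, write $T_{U,C}(V)=U^*V+CV^*-\chi^*VV^*$.

\begin{lemma}[Complementary quotients]\label{lem:complement}
Let $M$ be a finite-dimensional graded $A$-module, and let $M^*$ be the dual module
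over $A^{\rm op}$. Put $d'_{-w}=\dim M_w-d_w$. Then $\Quot_d(M)\cong\Quot_{d'}(M^*)$,
and the tautological bundles satisfy $V=M-V'^*$. For any characters $\chi,U,C$,
\begin{equation}\label{eq:expand}
T_{U,C}(V)=T_{U',C'}(V')+CM^*-C'M,\qquad
U'=\chi M^*-C^*,\quad C'=\chi^*M^*-U^* .
\end{equation}
\end{lemma}

\begin{proof}
A family $0\to K\to M\otimes\mathcal O\to V\to0$ of locally free quotient modules
dualizes to a family of quotients $V'=K^*$ of $M^*$. This operation is its own inverse
and commutes with base change, so it is an isomorphism of schemes. Substituting
$V=M-V'^*$ and expanding gives \eqref{eq:expand}.
\end{proof}

\subsection{\texorpdfstring{$U(N_c)\leftrightarrow U(\dim M-N_c)$}{U(Nc) <-> U(dim M - Nc)}}

Let the electric theory have data $(\chi,F,D,B,\Phi)$ and present a finite-dimensional
module $M$. The algebra $A^{\rm op}$ is defined by the reversed relations, so it has
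the same $\chi$. Let $F'$ and $D'_0$ be the characters of the generators and relations
in a minimal presentation of $M^*$ over $A^{\rm op}$. Set
\begin{equation}\label{eq:RE}
R=\chi M-F+D,\qquad R'=\chi M^*-F'+D'_0 .
\end{equation}

\begin{lemma}[Positivity]\label{lem:effective}
The characters $R$ and $R'$ are effective.
\end{lemma}

\begin{proof}
The generators and relations of $A$ give an exact sequence of right modules
$\bigoplus_\ell e^{r_\ell}A\to\bigoplus_ee^{t_e}A\to A\to\CC\to0$. Tensor its three free
terms with $M$ and take the Euler characteristic. This shows that
$\chi M-\Tor_0(\CC,M)+\Tor_1(\CC,M)$ is the character of the kernel of the first map.
The same argument, applied to $A\otimes D\to A\otimes F\to M\to0$, shows that
$D-F+\Tor_0(\CC,M)-\Tor_1(\CC,M)$ is effective, since $\Tor_1$ is a quotient of the
kernel of $D\to F$. The sum of these two characters is $R$. The proof for $R'$ is
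identical.
\end{proof}

The magnetic theory has rank $N'=\dim M-N_c$, the same adjoints, RR fundamentals $F'$,
and
\begin{equation}\label{eq:mag}
D'=D'_0+B^*,\qquad B'=R^*+R',\qquad\Phi'(x)=\Phi(x+\mu),
\end{equation}
where $\mu$ is the sum of the weights of $M$. By Lemma~\ref{lem:effective} this is a
matter content of the type in Section~\ref{sec:kernels}. It presents $M^*$, with the
zero relation assigned to $B^*$. The singlet sector is
\begin{equation}
Z_{\rm sing}=\frac{\vartheta[R^*M]}{\vartheta[BM^*]} .
\end{equation}
We call the pair of theories \emph{non-resonant} if $B$ has no weight in common with
$M$, and $B'$ has none in common with $M^*$.

\begin{theorem}[Module duality]\label{thm:module}
Suppose that the electric theory presents a finite-dimensional module $M$ and that the
pair is non-resonant. Then $\cZ_{\rm el}^{U(N_c)}=0$ for $N_c>\dim M$. For
$0\leq N_c\leq\dim M$,
\begin{equation}\label{eq:module}
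\cZ_{\rm el}^{U(N_c)}=(-1)^{N'\rk R'}\,Z_{\rm sing}\;\cZ_{\rm mag}^{U(N')} .
\end{equation}
The equality holds separately for each pair $d,d'$ of complementary configurations,
whatever the order of the poles.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:quot} applies to both theories. For $N_c>\dim M$ all electric
Quot schemes are empty. Otherwise Lemma~\ref{lem:complement} identifies the non-empty
schemes on the two sides. Take $U=F-D$ and $C=B$ in \eqref{eq:expand}. Then
$U'=F'-D'+R'$ and $C'=R^*$, so on the common scheme
\begin{equation}\label{eq:compare}
T_{\rm el}(V)=T_{\rm mag}(V')+(BM^*-R^*M)+(R'^*V'-R'V'^*).
\end{equation}
By non-resonance, none of the four terms in parentheses has a weight-zero part. The two
cycles \eqref{eq:vir} are therefore equal. Under $\langle\,\cdot\,\rangle$ the first
parenthesis gives $Z_{\rm sing}$. The second gives $(-1)^{N'\rk R'}$, because
$\vartheta$ is odd. Finally, $V=M-V'^*$ implies $\sum_au_a=\mu+\sum_av_a$, where the
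$v_a$ are the magnetic fugacities. Hence $\Phi$ and $\Phi'$ define the same class, and
the two integrals \eqref{eq:quot} are related as stated.
\end{proof}

\begin{remark}[Original blocks]
Write the magnetic theory and its singlets with $z_{\rm RR}$ and $z_{\rm DD}$. By
\eqref{eq:compare}, the sign and the remaining exponential combine into
$\prod_a\prod_{w\in R'}z_{\rm RR}(v_a-w)z_{\rm DD}(v_a-w)$. Contact pairs of this kind
also occur in the magnetic integrand of \cite{FNP}.
\end{remark}

\subsection{\texorpdfstring{$U(N_c)\leftrightarrow U(\alpha N_f-N_c)$}{U(Nc) <-> U(alpha Nf - Nc)}}

For paired polarizations we need $M^*$ to be free. The first statement of the next
lemma also follows from the Gorenstein property of finite-dimensional Jacobi algebras
\cite{KR,Amiot}. We give a direct proof.

\begin{lemma}[Finite Jacobi algebras]\label{lem:jacobi}
Let $W$ be a superpotential of weight $y$ whose Jacobi algebra $A$ is
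finite-dimensional, with character $P$. Then $A^*$ is free of rank one as a left and as
a right module. The socle of $A$ is one-dimensional, and if $s$ is its weight, then
\begin{equation}\label{eq:KL}
P^*=e^{-s}P,\qquad\chi_WP=1-e^{s+y}.
\end{equation}
\end{lemma}

\begin{proof}
Write either side of \eqref{eq:cyclic} as $\sum_{f,e}X_fW_{fe}X_e$. Then
$\partial_eW=\sum_fX_fW_{fe}$ and $\partial_fW=\sum_eW_{fe}X_e$. For a
finite-dimensional graded left module $L$ we obtain a complex
\begin{equation}\label{eq:complex}
e^yL\xrightarrow{(X_e)}\bigoplus_ee^{y-t_e}L\xrightarrow{(W_{fe})}
\bigoplus_fe^{t_f}L\xrightarrow{(X_f)}L .
\end{equation}
Its last three terms come from the beginning of a free resolution of the right module
$\CC$. Its first three come from that of the left module $\CC$. From right to left, its
homology is therefore $\Tor_0(\CC,L)$, $\Tor_1(\CC,L)$, $\Ext^1(\CC,L)$ and
$\Hom(\CC,L)$.

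Take $L=A^*$, which is injective with one-dimensional socle. Let
$A^{\beta_1}\to A^{\beta_0}\to A^*\to0$ be its minimal presentation. The dimensions in
\eqref{eq:complex} have alternating sum zero, so $\beta_0-\beta_1=1$. Since
$\dim A^*=\dim A$, the map $A^{\beta_1}\to A^{\beta_0}$ is injective. By minimality its
entries have positive height, so it kills tuples of elements of $A$ of maximal height.
Hence $\beta_1=0$ and $A^*$ is free of rank one. The reversed superpotential gives the
same conclusion on the right.

Thus $A$ is injective with one-dimensional socle, and the generator of $A^*$ has weight
$-s$. This gives the first identity. The second is the graded Euler characteristic of
\eqref{eq:complex} for $L=A$.
\end{proof}

The second identity in \eqref{eq:KL} is the large-rank constraint of \cite{KL2}.

\begin{theorem}[Superpotential duality]\label{thm:jacobi}
Let $W$ be a superpotential of weight $y$ in any number of adjoints, with Jacobi
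algebra of finite dimension $\alpha$. Then $\cK_{N_c}=0$ for $N_c>\alpha N_f$, and
\eqref{eq:main} holds for $0\leq N_c\leq\alpha N_f$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:paired} with $M=A\otimes F$. The vanishing is immediate. By
Lemma~\ref{lem:jacobi}, $M^*\cong A^{\rm op}\otimes F'$ with $F'=e^{-s}F^*$. Since
$A^{\rm op}$ is the Jacobi algebra of the reversed superpotential, the same proposition
expresses the magnetic kernel through the schemes $\Quot_{d'}(M^*)$.

From \eqref{eq:KL} and \eqref{eq:chiW},
\[
\chi_WM^*=F'-e^yF^*,\qquad\chi_W^*M^*=F^*-e^{-y}F' .
\]
Use \eqref{eq:expand} with $\chi=\chi_W$, $U=F-e^y\wt F$ and $C=\wt F-e^{-y}F$. With
$\wt F'=e^{-y}\wt F^*$, we find $U'=F'-e^y\wt F'$ and $C'=\wt F'-e^{-y}F'$. This is
\eqref{eq:TW} for the masses $-m_i-s$ and $-\wt m_i-y$. Since $F'M=FM^*$, the remaining
term is
\[
CM^*-C'M=\wt FM^*-e^{-y}\wt F^*M .
\]
It has no weight-zero part for generic $\wt m$, so the electric and magnetic cycles
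agree. Its class $\langle\,\cdot\,\rangle$ is the product of $\zeta$'s in
\eqref{eq:main}. Summing over $d$ proves the identity.
\end{proof}

\section{Applications and Examples}\label{sec:applications}

\subsection{Explicit families}

In this subsection $\rk F=N_f$, and $D_{\rm sp}$ denotes spectator DD flavors with the
zero relation. Masses that are not fixed explicitly are generic. Non-resonance can then
be read from the displayed weights.

\paragraph{No adjoints.}
Here $\chi=1$, $M=F$, $R=D=D_{\rm sp}$ and $R'=0$. The map \eqref{eq:mag} is
$(F,D,B)\mapsto(F^*,B^*,D^*)$, as in \cite{GGP}. With $\rk B=N_f$,
$\rk D=2(N_f-N_c)$ and two DD determinant multiplets, \eqref{eq:module} is
\cite[Theorem~5.4]{FNP}.

\paragraph{Determinant pairs with adjoints.}
Take one RR adjoint of mass $t$ and one DD adjoint of mass $kt$, with relation $X^k$,
and let $D=D_{\rm sp}$. Then $M=(\CC[X]/X^k)\otimes F$ and
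$\chi M=(1+\sum_{j=k+1}^{2k-1}e^{jt})F$. The dual group is $U(kN_f-N_c)$, with
\begin{equation}
F'=e^{(1-k)t}F^*,\qquad D'=B^*,\qquad
B'=D^*+\sum_{j=1}^{k-1}\big(e^{-(k+j)t}+e^{(j+1)t}\big)F^* .
\end{equation}
The quadratic anomalies cancel with two DD determinant multiplets and
$N_f+\rk B-\rk D=2N_c$. The magnetic count is then
$N_f+\rk B'-\rk D'=2(kN_f-N_c)$, as required. For $k=1$ the two adjoints cancel and we
return to the previous case.

\paragraph{The adjoint content of $\mathcal N=4$.}
Take two RR adjoints and one DD adjoint of mass $t_1+t_2$, with relation $[X_1,X_2]$.
Let $D=(e^{kt_1}+e^{lt_2})F+D_{\rm sp}$, with relations $X_1^kQ_i$ and $X_2^lQ_i$. Then
$\chi M=(1-e^{kt_1})(1-e^{lt_2})F$. The dual group is $U(klN_f-N_c)$, with
\begin{gather}
F'=e^{(1-k)t_1+(1-l)t_2}F^*,\qquad D'=(e^{kt_1}+e^{lt_2})F'+B^*,\nonumber\\
B'=D_{\rm sp}^*+(e^{-kt_1-lt_2}+e^{t_1+t_2})F^* .
\end{gather}

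\paragraph{Arbitrary adjoint content.}
Fix any $g$ and $g'$, and any finite-dimensional graded $\free$-module $M$. Give the DD
adjoints generic masses and the zero relation. Take $F$ and $D-D_{\rm sp}$ from a
minimal presentation of $M$. Submodules of free $\free$-modules are free, so
$R=D_{\rm sp}+\sum_\ell e^{r_\ell}M$ and $R'=\sum_\ell e^{r_\ell}M^*$. The pair is
non-resonant, and every such $M$ gives a duality. Spectators and determinant multiplets
can always be added to cancel the anomaly \eqref{eq:anomaly}.

\subsection{ADE superpotentials}

The superpotentials of \cite{IW} are
\begin{gather*}
A_k:\ X^{k+1}+Y^2,\qquad D_{k+2}:\ X^{k+1}+XY^2,\\
E_6:\ Y^3+X^4,\qquad E_7:\ Y^3+YX^3,\qquad E_8:\ Y^3+X^5 .
\end{gather*}
The Jacobi algebra of $A_k$ has basis $X^i$, $0\leq i<k$. For odd $k$, that of
$D_{k+2}$ has basis $X^iY^j$ with $0\leq i<k$ and $0\leq j\leq2$ \cite{Brodie}.
Theorem~\ref{thm:jacobi} applies to both.

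In the other cases we measure weights in units of a generic mass $t$, as in the table
below. The duals proposed in \cite{Brodie,KL1} correspond to \eqref{eq:main} with
\begin{equation}\label{eq:proposed}
\begin{aligned}
D_{k+2},\ k=2l:&\quad P=\textstyle\sum_{i=0}^{k-1}\sum_{j=0}^2e^{i+jl},
&\alpha&=3k,&s&=2k-1,\\
E_7:&\quad P=(1-e^{30})/\chi_W,&\alpha&=30,&s&=21 .
\end{aligned}
\end{equation}
Both characters satisfy \eqref{eq:KL} and have weights in $[0,s]$. We shall show that
configurations reaching beyond $s$ have non-zero residues.

\begin{center}
\begin{tabular}{lllll}
type & $(t_X,t_Y,y)$ & rank & $n$ & $\cI$\\ \hline
$D_{k+2}$, $k=2l$ & $(1,l,k+1)$ & $N\geq k+1$ & $N-1$ & $\{0,1,\dots,n\}$\\
$E_7$ & $(2,3,9)$ & $N\geq24$ & $N+1$ & $\{0,2,3,\dots,n-2,n\}$\\
$E_6$ & $(3,4,12)$ & $N\geq2$ even & $7N/2-3$ & $\{0,4,7,11,14,\dots,n\}$\\
$E_8$ & $(3,5,15)$ & $N\geq2$ even & $4N-3$ & $\{0,5,8,13,16,\dots,n\}$
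\end{tabular}
\end{center}
In every row $|\cI|=N$.

\begin{lemma}[Extremal modules]\label{lem:extremal}
Fix a row of the table. Let $V=Av$ be a graded module with $v$ of weight zero,
$\dim V\leq N$ and $V_n\neq0$. Then $V$ has character $\sum_{w\in\cI}e^w$. Up to
isomorphism, the set of such pairs $(V,v)$ is finite and non-empty.
\end{lemma}

\begin{proof}
\emph{Type $D$.} The relations are $XY=-YX$ and $Y^2=-(k+1)X^k$, so $V_n$ is spanned by
$X^nv$ and $X^{n-l}Yv$. Suppose that $X^nv=0$. Then $X^{n-l}Yv=\pm YX^{n-l}v\neq0$, so
$X^iv$ and $X^iYv$ are non-zero for $0\leq i\leq n-l$. Two of these vectors of equal
weight cannot be proportional, since the power of $X$ that takes them to weight $n$
kills exactly one. Thus $\dim V\geq2(n-l+1)\geq n+2$, a contradiction.

Hence the vectors $v_w=X^wv$, $0\leq w\leq n$, form a basis. The first relation forces
$Yv_w=(-1)^wc\,v_{w+l}$, and the second is equivalent to $(-1)^lc^2=-(k+1)$. There are
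two modules.

\emph{Type $E_7$.} The relations are
\begin{equation}\label{eq:E7}
X^3+3Y^2=0,\qquad X^2Y+XYX+YX^2=0 .
\end{equation}
The element $z=X^3=-3Y^2$ is central, of weight $6$. Modulo $z$ we have $X^3=Y^2=0$,
and applying the second relation twice gives
\[
0=X^2Y^2=-XYXY-YX^2Y=-XYXY+YXYX .
\]
So $X^2Y$ and $XYXY$ can be replaced by lexicographically smaller words of the same
length, for the order $X>Y$. The words that avoid $X^3$, $Y^2$, $X^2Y$ and $XYXY$ are
$Y^a(XY)^bX^c$ with $a,b\leq1$ and $c\leq2$. They have weight at most $12$. Therefore
$A_w=zA_{w-6}$ for $w>12$.

Write $n=6j+r$ with $7\leq r\leq12$. Since $n\geq25$, we have $j\geq3$. There is
$v'\in V_r$ with $z^jv'\neq0$. Since $z$ is central, also $z^jv\neq0$. For either vector
$u\in\{v,v'\}$ it follows that $X^{3j}u\neq0$ and $X^{3j-3}Yu\neq0$. This gives four
strings of non-zero vectors, linked by $X$, with weights
\[
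0,2,\dots,6j;\qquad3,5,\dots,6j-3;\qquad r,r+2,\dots,n;\qquad r+3,r+5,\dots,n-3 .
\]
Strings of equal parity overlap, because $r+3\leq6j-3$. Their union is $\cI$, which
proves the claim on the character. It also shows that $X:V_w\to V_{w+2}$ is non-zero
whenever $w,w+2\in\cI$.

Choose the basis with $v_0=v$, $v_3=Yv$ and $Xv_w=v_{w+2}$, and write
$Yv_w=c_wv_{w+3}$, so that $c_0=1$. The relations become
\[
c_wc_{w+3}=-\tfrac13\quad(w,w+6\in\cI),\qquad
c_w+c_{w+2}+c_{w+4}=0\quad(w,w+7\in\cI).
\]
The first family determines all $c_w$ from $c_2$ and $c_4$. The second, at $w=0$ and
$w=3$, then gives $1+c_2+c_4=0$ and $1+c_2^{-1}+c_4^{-1}=0$. So $c_2$ is a primitive cube
root of unity $\epsilon$ and $c_4=\epsilon^2$. There are at most two modules.

For existence, put $c_w=\epsilon^{w/2}$ for even $w$ and
$c_w=-\frac13\epsilon^{(3-w)/2}$ for odd $w$. These values satisfy \eqref{eq:E7} on the
space with basis $v_0,v_2,v_3,v_4,\dots$. Divide by the submodule spanned by $v_{n-1}$
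and the $v_w$ with $w>n$.

\emph{Types $E_6$ and $E_8$.} The relations are $Y^2=0$ together with $X^3=0$ or
$X^4=0$. A word that does not kill $v$ has length at most $N-1$, since its successive
letters produce vectors of distinct weights. It has no two adjacent $Y$'s, so it
contains at most $N/2$ of them. As $t_Y>t_X$, its weight is at most $n$, with equality
only for $(YX)^{N/2-1}Y$. Thus $V$ has basis $v,Yv,XYv,\dots$. Only consecutive elements
of $\cI$ differ by $t_X$ or $t_Y$, so all other matrix elements vanish. This module
satisfies the relations and is unique.
\end{proof}

\begin{theorem}[ADE classification]\label{thm:ADE}
Let $N_f\geq1$, and let $t$ and the flavor masses be generic.
\begin{enumerate}
\item In each row of the table, $\cK_N$ has a simple pole with non-zero residue at
$\wt m_1=m_1+nt$.
\item For an ADE superpotential, $\cK_{N_c}$ vanishes for all large $N_c$ if and only if
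the type is $A_k$, or $D_{k+2}$ with $k$ odd. In those cases \eqref{eq:main} holds.
\item Let $0\leq N_c\leq\alpha N_f$ and $N'=\alpha N_f-N_c$. The identity
\eqref{eq:main} with the data \eqref{eq:proposed} is false if $\max(N_c,N')\geq2k+1$ in
type $D_{k+2}$, or if $\max(N_c,N')\geq24$ in type $E_7$. No non-zero prefactor
independent of $\wt m$ repairs it. In particular it is false for every $N_c$ when
$N_f\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In \eqref{eq:Kquot}, the mass $\wt m_1$ enters only through
$\prod_a\zeta(\wt m_1-u_a)$. A configuration can produce the pole only if it contains the
weight $m_1+nt$ and its Quot scheme is non-empty. For generic $m_i$, a graded quotient of
$A\otimes F$ is a direct sum of cyclic modules, one for each flavor. By
Lemma~\ref{lem:extremal} the first summand has dimension $N$. The configuration must
therefore be $m_1+\cI t$, and its Quot scheme is finite and non-empty.

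We compute the rank of $(T_W)_0$ there. Let $\nu(\delta)$ count the pairs in $\cI$ with
difference $\delta$, and write $\chi_W=\sum_\delta\chi_\delta e^\delta$. By
\eqref{eq:TW},
\[
\rk(T_W)_0=1-\sum_\delta\chi_\delta\,\nu(\delta).
\]
In types $D$ and $E_7$ we have $\nu(\delta)=N-\delta$ for every $\delta$ that occurs. The
rank is then $1+y-2t_X-2t_Y=0$. In types $E_6$ and $E_8$ we have $\nu(0)=N$ and
$\nu(t_X)+\nu(t_Y)=N-1$. All differences in $\cI$ are congruent to $0$, $t_X$ or $t_Y$
modulo $t_X+t_Y$, while $y-t_X$, $y-t_Y$ and $y$ are not. The rank is again zero.

By Lemma~\ref{lem:siebert}, the cycle in \eqref{eq:Kquot} is a zero-cycle of positive
degree. Only the constant term of $\langle T_W\rangle$ contributes. The configuration
thus gives a non-zero constant times
\[
\prod_{i=1}^{N_f}\prod_{w\in\cI}\zeta(\wt m_i-m_1-wt).
\]
The factor with $i=1$ and $w=n$ has the stated pole. It is not cancelled by a zero,
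because $n+y\notin\cI$.

(2) This follows from (1) and Theorem~\ref{thm:jacobi}.

(3) Consider the points $\wt m_1=m_1+wt$ with $w\in\ZZ$. The electric kernel can have
poles only for $w\geq0$, and the magnetic kernel only for $w\leq s-y$. The meson factor
can have poles only for $w\leq s$, and zeros only for $w\geq-y$.

If $N_c$ satisfies the stated bound, (1) gives an electric pole at $w=n>s$, where the
right-hand side of \eqref{eq:main} is regular. If $N'$ satisfies the bound, (1) gives a
magnetic pole at $w=s-y-n<-y$. The mesons do not cancel it, and the left-hand side is
regular there. Finally, $N_f\geq2$ implies $\max(N_c,N')\geq\alpha$, and $\alpha$
satisfies the bound in both types.
\end{proof}

\begin{remark}[A small counterexample]
Take $W=X^3+XY^2$, $N_f=1$ and $N_c=5$. The proposed dual is a $U(1)$ theory with mesons
of weights $0,1,1,2,2,3$, while the electric kernel has a pole at weight $4$. In types
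$D$ and $E_7$ the modules behind such poles are graded counterparts of the matrix flat
directions of \cite{IN}.
\end{remark}

\appendix

\section{Anomaly Equations}\label{app:anomaly}

Let $q(u)$ be the sum of the squared weights of $T(V)$, counted with multiplicity. Add the
squared arguments of the determinant blocks, with sign $+$ for RR and $-$ for DD. Put
$\gamma=1-g+g'$, and let $n_{\det}$ be the number of DD determinant multiplets minus the
number of RR ones. Then
\begin{equation}\label{eq:anomaly}
q=(\rk F-\rk D+\rk B-2\gamma N)\sum_au_a^2+(2\gamma-n_{\det})\Big(\sum_au_a\Big)^2
+\lambda\sum_au_a+\text{const},
\end{equation}
where $\lambda$ is linear in the masses. The vanishing of the three coefficients is the
system of anomaly equations in \cite[Appendix~B]{FNP}. It makes the product of the
$\vartheta$'s elliptic in each $u_a$.

Equation \eqref{eq:compare} is a formal consequence of $V=M-V'^*$. Its first parenthesis
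adds a constant to $q$, and its second adds zero. Up to a constant, the magnetic
polynomial is therefore obtained from \eqref{eq:anomaly} by
\[
\sum_au_a\longmapsto\mu+\sum_av_a,\qquad
\sum_au_a^2\longmapsto\text{const}-\sum_av_a^2 .
\]
Hence the magnetic theory of Theorem~\ref{thm:module} solves the anomaly equations if and
only if the electric theory does.

\end{document}
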